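\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Le}{{\mathbb L}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tr}[1]{{}^t{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\baselineskip=16pt

\title[Murre's conjectures and nef anticanonical bundles]{Chow--K\"unneth projectors and Murre's conjectures for varieties with a nef tangent or anticanonical bundle}
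\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Chow motive of a projective manifold with a nef anticanonical bundle in terms of an abelian variety and the compact factor of its universal cover. For varieties with a nef tangent bundle, of any dimension, this yields finite dimensionality, explicit self-dual Chow--K\"unneth projectors and the motivic Hard Lefschetz theorem. Murre's conjectures are proved in a range which depends only on the abelian part. For the whole class, we show that conjecture (D) implies the others and that (B) and (C) are equivalent. We also determine when the Albanese fibration has a multiplicative decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a nonsingular complex projective variety of dimension $n$, and let $CH^j(X)$ denote its Chow groups with rational coefficients. Murre \cite{Mu} proposed the following description of these groups.

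(A) The diagonal is a sum $\sum_{i=0}^{2n}\pi_i$ of orthogonal projectors in $CH^n(X\times X)$ which lift the K\"unneth components. This is called a Chow--K\"unneth decomposition.

(B) The projector $\pi_i$ kills $CH^j(X)$ unless $j\leq i\leq 2j$.

(C) The filtration $\Fil^rCH^j(X)=\ker\pi_{2j}\cap\dots\cap\ker\pi_{2j-r+1}$ is the same for all choices of the $\pi_i$.

(D) The group $\Fil^1CH^j(X)$ consists exactly of the homologically trivial classes.

Closely related are the motivic Hard Lefschetz conjecture and Kimura's conjecture \cite{Ki} that the motive $h(X)$ is finite dimensional.

Iyer \cite{Iy1} treated surfaces and threefolds with a nef tangent bundle. Using the classification in \cite{CP}, she obtained finite dimensionality, explicit projectors satisfying (B), and the motivic Hard Lefschetz theorem. For the same class of varieties, Vial \cite[Theorem 3.14, Example 3.16]{Vi} proved (A) and (B) when $n\leq4$, and (D) when $n\leq 3$. In \cite{Iy2}, Iyer decomposed the motive of a rational homogeneous bundle, and noted that (A) follows in every dimension from the Campana--Peternell conjecture. Other fibrations with cellular fibres are studied in \cite{Po} and \cite{HA}, and finite quotients of abelian varieties in \cite{AJ}.

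We remove the bound on the dimension, and assume only that $-K_X$ is nef. By theorems of P\u aun and Cao, there is then a finite \'etale Galois cover $q:X'\to X$, with group $\Gamma$, whose Albanese map $f:X'\to A$ is a fibre bundle with a simply connected fibre $F$. We fix a suitable such cover in \S\ref{albanese}. The number $g=\dim A$ is the largest irregularity of a finite \'etale cover of $X$.

A motive is \emph{of abelian type} if it is a direct summand of a finite sum of motives $h^k(B)(-r)$, where the $B$ are abelian varieties. We say that it has \emph{level at most $m$} if all the terms can be taken with $k\leq m$ and $r\geq0$.

\begin{theorem}\label{main}
Suppose $-K_X$ is nef.
\begin{enumerate}
\item The group $\Gamma$ acts on $h(F)$, and
$$h(X)\simeq\big(h(A)\otimes h(F)\big)^\Gamma .$$
In particular, $h(X)$ is finite dimensional if $h(F)$ is.
\item Suppose $h(F)$ is of abelian type. Then so is $h(X)$, and formula \eqref{proj} gives a Chow--K\"unneth decomposition with $\tr\pi_i=\pi_{2n-i}$. The motivic Hard Lefschetz theorem and the Lefschetz decomposition hold for every ample class.
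\item Suppose $h(F)$ has level at most $e$, and put $m=g+e$. Then $\pi_i$ kills $CH^j(X)$ unless
$$\max(j,\,2j-m)\leq i\leq 2j+\max(0,\,m-4).$$
Conjecture {\rm(B)} holds if $m\leq4$, {\rm(D)} holds if $m\leq3$, and {\rm(C)} holds if $m\leq2$. For any $m$, {\rm(B)} holds for $j\leq1$ and $j\geq n-2$, and {\rm(D)} holds for $j\leq 1$ and $j\geq n-1$.
\end{enumerate}
\end{theorem}

Part (1) makes no assumption on the cycles or the cohomology of $F$. In part (3) one can take $e=0$ if $F$ is cellular, for instance toric or homogeneous. One can take $e=1$ if $F$ is a rationally connected threefold \cite{GG}.

When $T_X$ is nef, $F$ is a Fano manifold with a nef tangent bundle \cite{DPS}. The Campana--Peternell conjecture says that every such manifold is rational homogeneous. Published proofs cover $\dim F\leq5$ (see \cite{Ka} and its references). Dimension six is treated in \cite{OA}, and the general case is Corollary 37.2 of the recent preprint of Jiang and Li \cite{JL}. We quote this result in the three theorems below, and use it only to know that $F$ is homogeneous. No preprint is needed when $n-g\leq5$, and none is used in the proof of Theorem \ref{main}.

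\begin{theorem}\label{tangent}
Suppose $X$ has a nef tangent bundle, and is of any dimension. Then $h(X)$ is finite dimensional, and all the conclusions of Theorem \ref{main} hold with $m=g$. The projectors are given in terms of those of $A$ by \eqref{projhom}.
\end{theorem}

For example, if $X$ is not an \'etale quotient of an abelian variety, then (B) holds for $n\leq5$ and (D) for $n\leq4$.

We do not prove (B), (C) and (D) for all $g$. On an abelian variety, (B) and (D) amount to two open conjectures of Beauville \cite{Be} about his eigenspaces $CH^p_{(s)}$ (see \cite{Mu}, \cite{Fu}):

(Van) $CH^p_{(s)}=0$ for all $p$ and all $s<0$;

(Inj) the cycle class map is injective on $CH^p_{(0)}$ for all $p$.

\noindent We show that the second of these implies the first, so that it is the only obstacle.

\begin{theorem}\label{equiv}
Consider the class of all nonsingular projective varieties with a nef tangent bundle.
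\begin{enumerate}
\item For this class, conjectures {\rm(B)} and {\rm(C)} are equivalent. They hold if and only if all abelian varieties satisfy {\rm(Van)}.
\item For this class, conjecture {\rm(D)} implies {\rm(B)} and {\rm(C)}. All four conjectures hold if and only if all abelian varieties satisfy {\rm(Inj)}.
\end{enumerate}
\end{theorem}

That (Van) implies (C) goes back to \cite{Ja2} and \cite{GP}. The new implications are (D)$\Rightarrow$(B) and (C)$\Rightarrow$(B). They come from Proposition \ref{violate}, which applies to arbitrary varieties.

One may also ask for projectors which are multiplicative in the sense of Shen and Vial \cite{SV}, who gave a sufficient condition in the case of projective bundles. When $T_X$ is nef, $X'\to A$ is associated with a principal bundle $\cP$ under the semisimple group $\Aut^0(F)$.

\begin{theorem}\label{mult}
Suppose $T_X$ is nef. Then $X'$ has a multiplicative Chow--K\"unneth decomposition if and only if all characteristic classes of $\cP$ of positive degree vanish in $CH^*(A)$. In that case $X$ has one too. There are threefolds with a nef tangent bundle which have none.
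\end{theorem}

The proof of Theorem \ref{main} uses no classification. A connected linear group acts trivially on motives, so the generic fibre of $f$ has a canonical motivic trivialization. We spread it over $A$ by a nilpotence argument. Theorem \ref{equiv} rests on the fact that a nonzero cycle stays nonzero after multiplication with a suitable divisor of degree zero on an elliptic curve.

The preliminaries are collected in \S2. Theorems \ref{main} and \ref{tangent} are proved in \S3, Theorem \ref{equiv} in \S4, and Theorem \ref{mult} in \S5.

\section{Preliminaries}

Varieties are defined over $\C$ unless we say otherwise. Since Chow groups have rational coefficients, they inject under extension of the ground field and satisfy Galois descent.

\subsection{Category of motives}
We use contravariant Chow motives. We write $\one$ for the unit, $\Le$ for the Lefschetz motive, $M(-r)=M\otimes\Le^r$ and $CH^j(M)=\Hom(\Le^j,M)$. Given a Chow--K\"unneth decomposition, we put $h^i(X)=(X,\pi_i)$. Conjecture (D) says that the cycle class map is injective on $CH^j(h^{2j}(X))$. The decomposition is \emph{self-dual} if $\tr\pi_i=\pi_{2n-i}$. It is \emph{multiplicative} if the product $h(X)\otimes h(X)\to h(X)$ maps $h^i\otimes h^{i'}$ into $h^{i+i'}$.

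\subsection{Relative correspondences}
Let $Z$ and $Z'$ be smooth and projective over a nonsingular projective variety $S$. Relative correspondences are classes in $CH^*(Z\times_SZ')$; see \cite{DM}. Pushing them forward to $Z\times Z'$ respects composition and transposition.

The next lemma is a form of Rost's nilpotence argument; compare \cite{VZ}.

\begin{lemma}\label{nil}
If $N\in CH^*(Z\times_SZ)$ vanishes on the generic fibre, then $N^{\circ(\dim S+1)}=0$.
\end{lemma}
\begin{proof}
Let $s$ be any point of the scheme $S$. Specializing successively along a regular system of parameters of $\cO_{S,s}$ shows that the restriction $N_s$ is zero \cite[\S20.3]{Ful}.

Let $T\subset S$ be closed and irreducible, with generic point $s$, and let $w\in CH_*((Z\times_SZ)_T)$. Since $Z\times_SZ$ is smooth, the expression $p_{13*}(p_{12}^*w\cdot p_{23}^*N)$ defines a class on $(Z\times_SZ)_T$ \cite[\S8.1]{Ful}. This class pushes forward to $N\circ w$, and its restriction over $s$ is $N_s\circ w_s=0$. Hence $N\circ w$ is supported over a proper closed subset of $T$. Starting with the diagonal, the support becomes empty after $\dim S+1$ steps.
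\end{proof}

\subsection{Abelian varieties}\label{abelian}
Let $B$ be an abelian variety of dimension $b$. We recall some results of \cite{Be}, \cite{DM}, \cite{Ku1} and \cite{Ku2}.

The Deninger--Murre projectors $\pi^B_k$ are self-dual and multiplicative, and are compatible with products and homomorphisms. Multiplication by an integer $l$ acts on $h^k(B)$ as $l^k$. It follows that translations by torsion points act trivially on $h(B)$. The product $h^1(B)^{\otimes k}\to h^k(B)$ is split surjective, and $h^{2b-k}(B)\simeq h^k(B)(k-b)$. Hence $h(B)$ has level at most $b$, and $h^k(B)^\vee\simeq h^k(B)(k)$. This gives
\begin{equation}\label{hom}
\Hom\big(h^k(B)(-r),h^{k'}(B')(-r')\big)\subset CH^{k+r-r'}\big(h^{k+k'}(B\times B')\big).
\end{equation}
Beauville's eigenspaces are $CH^p_{(s)}(B)=CH^p(h^{2p-k'}(B))$ with $k'=s$. They satisfy:

(E1) $CH^p(h^k(B))=0$ if $k<p$;

(E2) if $p\leq1$, then $CH^p(h^k(B))$ is zero for $k>2p$ and injects into cohomology for $k=2p$.

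\subsection{Motives of abelian type and the Lefschetz decomposition}
A motive $M$ of abelian type is finite dimensional, and the homologically trivial elements of $\End(M)$ form a nil ideal \cite[Proposition 7.5]{Ki}. Modulo homological equivalence these motives form a semisimple abelian category, by \cite{Li} and \cite{Ja1}. One-sided inverses lift through a nil ideal, so we obtain:

($*$) A morphism of motives of abelian type which is injective, surjective or bijective on cohomology is respectively split injective, split surjective or an isomorphism.

In particular, if $h(X)$ is of abelian type and $(\pi_i)$, $(\pi_i')$ are two Chow--K\"unneth decompositions, then $\pi'_i\circ\pi_i$ is an isomorphism $(X,\pi_i)\to(X,\pi_i')$. So the truth of (B) and (D) does not depend on the decomposition.

The two lemmas below follow the standard methods of \cite{Ja2}, \cite{GP} and \cite{Vi}.

\begin{lemma}\label{lef}
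Let $h(X)$ be of abelian type, with $\dim X=n$.
\begin{enumerate}
\item Suppose a finite group $\Gamma$ acts on $h(X)$ by graphs of automorphisms. Then $X$ has a self-dual Chow--K\"unneth decomposition which commutes with $\Gamma$.
\item Fix any Chow--K\"unneth decomposition, and let $L$ be multiplication by an ample class. For $i\leq n$, the map
$$\pi_{2n-i}L^{n-i}\pi_i:h^i(X)\to h^{2n-i}(X)(n-i)$$
is an isomorphism. There are direct summands $P^i\subset h^i(X)$, for $i\le n$, such that the maps $\pi_iL^k$ give, for all $i$,
$$\bigoplus_{\max(0,i-n)\leq k\leq i/2}P^{i-2k}(-k)\simeq h^i(X).$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The K\"unneth projectors are algebraic, because those of abelian varieties are. They commute with $\Gamma$. Lift them to orthogonal idempotents $p_i\in\End(h(X))^\Gamma$ with sum $1$. Put $w=\sum_i\tr p_{2n-i}\,p_i$. Then $\tr w=w$, the element $w-1$ is nilpotent, and $wp_i=\tr p_{2n-i}\,w$. Define $w^{\pm1/2}$ by the binomial series. The projectors $w^{1/2}p_iw^{-1/2}$ are self-dual and commute with $\Gamma$.

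(2) The first assertion follows from ($*$) and the Hard Lefschetz theorem in cohomology. Likewise $\pi_{2n-i+2}L^{n-i+1}$ is split surjective on $h^i(X)$. Let $P^i$ be its kernel. The last map in the statement is then bijective on cohomology, and ($*$) applies again.
\end{proof}

\begin{lemma}\label{level}
If $h(X)$ has level at most $m$, then the conclusions of Theorem \ref{main}(3) hold for every Chow--K\"unneth decomposition of $X$.
\end{lemma}
\begin{proof}
By ($*$), $h^i(X)$ is a summand of a sum of motives $h^k(B)(-r)$ with $k+2r=i$, $k\leq m$ and $r\geq0$. So $CH^j(h^i(X))$ embeds in a sum of groups $CH^p(h^k(B))$ with $p=j-r$, compatibly with cycle classes. Put $s=2j-i=2p-k$.

By (E1), a nonzero term has $p\leq k$. Hence $s\leq p\leq\min(j,m)$, which is the lower bound for $i$. By (E2), a nonzero term with $s<0$ has $p\geq2$, so that $-s\leq m-4$. This is the upper bound, and it gives (B) for $m\leq4$. Similarly, a term with $s=0$ which contains a nonzero homologically trivial class has $p\geq2$ and $k\geq4$. This gives (D) for $m\leq3$. In both cases $j\geq p\geq2$.

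By Poincar\'e duality, $h(X)\simeq h(X)^\vee(-n)$ is also a summand of a sum of motives $h^k(B)(-r')$ with $r'\leq n-k$. With this presentation we have $j=p+r'\leq n-p+s$, and an offending term still has $p\geq2$. So (B) can fail only for $j\leq n-3$, and (D) only for $j\leq n-2$.

Finally let $m\leq2$, and let $(\pi_i)$ and $(\pi'_i)$ be two decompositions. If $k+2r<k'+2r'$, the right side of \eqref{hom} is an eigenspace $CH^p_{(s)}(B\times B')$ with $s<0$. Here $2p<k+k'\leq4$, so it vanishes by (E2). Thus $\pi'_{i'}\circ\pi_i=0$ for $i<i'$. By (B) we have $\Fil^rCH^j(X)=\sum_{i\leq2j-r}\pi_iCH^j(X)$. So each filtration is contained in the other.
\end{proof}

\section{Varieties with a nef anticanonical bundle and varieties with a nef tangent bundle}

In this section $-K_X$ is nef.

\subsection{The Albanese fibration}\label{albanese}
For a projective manifold with a nef anticanonical bundle, the fundamental group is virtually abelian (\cite{Pa}; see also \cite[\S1]{Cao}), and the Albanese map is an analytically locally trivial fibration \cite[Theorem 1.2]{Cao}.

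Choose a finite \'etale Galois cover $X'\to X$ with $\pi_1(X')$ free abelian, and let $f:X'\to A$ be its Albanese map. Then $\pi_1(X')\simeq\pi_1(A)$ and $\pi_2(A)=0$. So a fibre $F$ is connected and simply connected. Put $d=\dim F$.

Let $L$ be the pullback of an ample line bundle on $X$. The automorphisms of $F$ which preserve the class of $L|_F$ form a linear algebraic group $H$. Let $G$ be its identity component. Let $I\to A$ be the scheme of isomorphisms $F\to X'_a$ which preserve the class of $L$; it is of finite type.

We have $\Pic(F)\subset H^2(F,\Z)$, so the class of $L$ on the fibres is constant in a local analytic trivialization of $f$. As $A$ is connected, $I$ is a principal $H$-bundle. The finite \'etale cover $I/G\to A$ becomes trivial after pullback by some multiplication map $l:A\to A$. The corresponding cover of $X'$ is given by the characteristic subgroup $l\pi_1(X')$, so it is still Galois over $X$. We replace $X'$ by this cover, and write $q:X'\to X$ for the projection and $\Gamma$ for its group.

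Now $H/G$ permutes the components of $I$ simply transitively. The component $\cP$ which contains $\mathrm{id}_F$ is a principal $G$-bundle, and $X'=\cP\times^GF$. The group $\Gamma$ acts compatibly on $X'$, $A$ and $I$, and its action on $I$ commutes with $H$. Thus
$$\gamma\cP=\cP r_\gamma\qquad\text{for some }r_\gamma\in H,$$
and $\gamma\mapsto r_\gamma G$ is a homomorphism $\Gamma\to H/G$.

Over an algebraically closed field, $G$ is generated by copies of $\mathbb G_a$ and $\mathbb G_m$. Hence:

($**$) For every field $K\supset\C$, the graph of an element of $G(K)$ equals the diagonal in $CH^d((F\times F)_K)$.

In particular $\Gamma$ acts on $h(F)$ through the $r_\gamma$, although it need not act on $F$.

The action of $\Gamma$ on $A$ is by affine maps, whose translation parts form a cocycle. We have $H^1(\Gamma,A(\C)\otimes\Q)=0$, and $A(\C)$ is divisible. So we can move the origin to make all the translation parts torsion. By \S\ref{abelian}, $\Gamma$ then commutes with the projectors $\pi^A_a$.

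\subsection{The motive of the fibration}

\begin{proposition}\label{split}
There is a relative correspondence $v$ of degree zero from $A\times F$ to $X'$ over $A$, such that $\tr v\circ v$ and $v\circ\tr v$ are the relative diagonals and the isomorphism $v:h(A)\otimes h(F)\to h(X')$ is $\Gamma$-equivariant.
\end{proposition}
\begin{proof}
Note that $(A\times F)\times_AX'=F\times X'$. Put $K=\C(A)$. The generic fibre $\cP_K$ has a point over some finite Galois extension $K'$. This point is an isomorphism $\varphi:F_{K'}\to X'_{K'}$. Two such points differ by an element of $G(K')$, so by ($**$) the class of the graph does not depend on $\varphi$. It is therefore Galois invariant, and descends to a class
$$u_K\in CH^d(F\times X'_K)$$
which is independent of all choices. The transpose of $u_K$ is its inverse, since this can be checked over $K'$.

The automorphism $(r_\gamma,\gamma)$ of $F\times X'$ carries the graph of $\varphi$ to the graph of $\gamma\varphi r_\gamma^{-1}$. This is again a point of $\cP$ above the generic point of $A$. So $u_K$ is invariant. By ($**$) these automorphisms define an action of $\Gamma$ on $CH^d(F\times X')$. Extend $u_K$ to $F\times X'$ and average over $\Gamma$. We obtain an invariant relative correspondence $u$ with generic fibre $u_K$.

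By Lemma \ref{nil}, both $N=\tr u\circ u-1$ and $u\circ\tr u-1$ are nilpotent. Hence $u$ is invertible. Put
$$v=u\circ\sum_{k=0}^{g}\binom{-1/2}{k}N^{\circ k}=u\circ(1+N)^{-1/2}.$$
Since $\tr N=N$, we have $\tr v\circ v=1$. As $v$ is invertible, also $v\circ\tr v=1$.

The automorphisms $\gamma\times r_\gamma$ of $A\times F$ and $\gamma$ of $X'$ lie over the same automorphism of $A$. Transport by them therefore respects relative composition and transposition. So $v$ is invariant, which means that it is an equivariant morphism of motives.
\end{proof}

\subsection{Chow--K\"unneth projectors}

\begin{proof}[Proof of Theorem \ref{main}]
We have $h(X)=h(X')^\Gamma$, so Proposition \ref{split} gives the isomorphism in (1). Finite dimensionality passes to tensor products and summands \cite{Ki}, and so does the property of being of abelian type.

Let $(\pi^F_b)$ be a self-dual Chow--K\"unneth decomposition of $F$ which commutes with $\Gamma$. Under the hypothesis of (2), it exists by Lemma \ref{lef}(1). Define
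\begin{equation}\label{proj}
\pi_i=\frac1{|\Gamma|}\sum_{a+b=i}(q\times q)_*\big(v\circ(\pi^A_a\otimes\pi^F_b)\circ\tr v\big).
\end{equation}
The classes $\sum_{a+b=i}v\circ(\pi^A_a\otimes\pi^F_b)\circ\tr v$ form a self-dual Chow--K\"unneth decomposition of $X'$ which commutes with $\Gamma$. We have $q^*q_*=\sum_\gamma\gamma^*$. So on correspondences which commute with $\Gamma$, the map $|\Gamma|^{-1}(q\times q)_*$ is a unital ring homomorphism compatible with transposition. It follows that \eqref{proj} is a self-dual Chow--K\"unneth decomposition of $X$. The rest of (2) is Lemma \ref{lef}(2).

In (3), the motive $h(A)\otimes h(F)$ has level at most $g+e$ by \S\ref{abelian}. So does its summand $h(X)$, and Lemma \ref{level} applies.
\end{proof}

\begin{remark}\rm
Formula \eqref{proj} needs only an invariant decomposition of $F$. If $F$ is a surface, take a $\Gamma$-invariant zero-cycle class $z$ of degree one, and put $\pi^F_0=z\times F$, $\pi_4^F=F\times z$ and $\pi_2^F=\Delta_F-\pi_0^F-\pi_4^F$. Thus (A) holds whenever $-K_X$ is nef and $n-g\leq2$, including the case of an arbitrary K3 fibre.
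\end{remark}

\subsection{Varieties with a nef tangent bundle}\label{neftangent}

\begin{proof}[Proof of Theorem \ref{tangent}]
If $T_X$ is nef, then so is $-K_X$. By \cite{DPS}, $F$ is Fano with a nef tangent bundle. It is rational homogeneous by \cite[Corollary 37.2]{JL}, or by \cite{Ka} and the earlier work cited there if $d\leq5$. So $F$ is cellular, and $h(F)$ is a sum of powers of $\Le$. Theorem \ref{main} applies with $e=0$.

Let $(e_\alpha)$ be the Schubert basis of $CH^*(F)$, where $e_\alpha$ has codimension $|\alpha|$, and let $(e^\alpha)$ be the dual basis. Then $\pi^F_{2b}=\sum_{|\alpha|=b}e^\alpha\times e_\alpha$. Put $\omega_\alpha=v_*([A]\times e_\alpha)$ and $\omega^\alpha=v_*([A]\times e^\alpha)$. For any correspondence $z$ we have $v\circ z\circ\tr v=(v\times v)_*z$, and $(v\times v)_*$ is linear over $CH^*(A\times A)$. Hence \eqref{proj} becomes
\begin{equation}\label{projhom}
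\pi_i=\frac1{|\Gamma|}\sum_{a+2|\alpha|=i}(q\times q)_*\big((\omega^\alpha\times\omega_\alpha)\cdot(f\times f)^*\pi_a^A\big).
\end{equation}
This completes the proof.
\end{proof}

In this situation the maps $\omega_\alpha\cdot f^*$ give an isomorphism
\begin{equation}\label{LH}
\bigoplus_\alpha h(A)(-|\alpha|)\simeq h(X'),
\end{equation}
and the $\omega_\alpha$ are a basis of $CH^*(X')$ over $CH^*(A)$. They restrict to a basis of $CH^*(F)$, because $v$ is invertible on each fibre. By Nakayama's lemma, they can be replaced in both statements by any homogeneous classes which restrict to a basis of $CH^*(F)$.

\section{The remaining cases of Murre's conjectures}

\subsection{Products with an elliptic curve}
Schoen \cite{Sch} proved an injectivity theorem for exterior products with torsion classes on a very general elliptic curve. We need a statement with rational coefficients. We detect the product on a component of a nodal fibre, in the spirit of \cite{Th}.

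\begin{proposition}\label{product}
Let $Y$ be a nonsingular projective variety and let $0\neq\alpha\in CH^p(Y)$. Then there are an elliptic curve $E$ and a divisor $\delta$ of degree zero on $E$ such that $\alpha\times\delta\neq0$ in $CH^{p+1}(Y\times E)$.
\end{proposition}
\begin{proof}
Choose a countable algebraically closed field $k\subset\C$ over which $Y$ and $\alpha$ are defined. We work over $k$ until the last step.

\emph{Step 1: a net of curves.} On $Q=\PP^1\times\PP^1$, choose smooth rational curves $C_1$ and $C_2$ of types $(1,0)$ and $(1,2)$ which meet transversally in two points. In $|\cO(2,2)|=\PP^8$, the curves which are not integral form a closed subset of dimension $6$. So a general plane $T\subset\PP^8$ through $t_0=[C_1+C_2]$ contains only finitely many of them. It also has no base points on $Q$.

The total space $\cC\subset Q\times T$ is a $\PP^1$-bundle over $Q$, hence a nonsingular threefold. The projection $\phi:\cC\to T$ is flat. We regard $C_1$ as a curve in the fibre over $t_0$. Let $D\in CH^1(\cC)$ be the pullback of the class of type $(-1,1)$. It has degree $0$ on the fibres of $\phi$ and degree $1$ on $C_1$. The map
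$$\lambda:CH^{p+1}(Y\times\cC)\to CH^p(Y),\qquad\lambda(z)=\pr_{Y*}\big(z\cdot\pr_\cC^*[C_1]\big)$$
therefore satisfies $\lambda(\alpha\times D)=\alpha$.

\emph{Step 2: if $R\subset T$ is an irreducible curve, then $\lambda$ kills every class supported on $Y\times\phi^{-1}(R)$.} Let $\widetilde R$ be the normalization of $R$, and put $V=\cC\times_T\widetilde R$. This surface is flat over $\widetilde R$ with geometrically integral generic fibre, so it is integral. Let $\widetilde V$ be the minimal resolution of its normalization, and let $\mu:\widetilde V\to\cC$ be the natural map. A class supported on $Y\times\phi^{-1}(R)$ has the form $(1\times\mu)_*\beta$, and
$$\lambda\big((1\times\mu)_*\beta\big)=\pr_{Y*}\big(\beta\cdot\pr_{\widetilde V}^*\mu^*[C_1]\big).$$
It is enough to prove that $\mu^*[C_1]=0$ in $CH_0(\widetilde V)$.

Let $\iota:C_1\to\cC$ be the inclusion. The class $\mu^*[C_1]$ is the image of the refined class $\zeta=\iota^![\widetilde V]\in CH_0(\mu^{-1}C_1)$. It is supported on the fibres $\widetilde V_x$ over the points $x\in\widetilde R$ above $t_0$.

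Each such fibre is connected, because the generic fibre is geometrically irreducible. Its components are rational. Indeed, along $V_x=C_1\cup C_2$ the surface $V$ is smooth away from the two nodes. At a node it has a formal equation $yz=t^l$ with $l\geq1$, or $yz=0$. Normalizing and resolving these singularities adds only rational curves. So any zero-cycle of degree zero on $\widetilde V_x$ is rationally trivial.

It remains to see that $\zeta$ has degree zero on each $\widetilde V_x$ separately. Its pushforward to $C_1\times_T\widetilde R$ is $\iota^![V]=\iota^!\phi^![\widetilde R]$. Write $\phi\iota=\iota_0c$, where $c:C_1\to\{t_0\}$ and $\iota_0:\{t_0\}\to T$. By functoriality of refined Gysin maps \cite[Proposition 6.6]{Ful},
$$\iota^!\phi^![\widetilde R]=c^!\iota_0^![\widetilde R]=0\quad\text{in }CH_0(C_1\times_T\widetilde R),$$
since $\iota_0^![\widetilde R]$ has dimension $-1$. The connected components of $C_1\times_T\widetilde R$ correspond to the points $x$. So all the degrees vanish.

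\emph{Step 3.} If $\alpha\times D$ vanished over the generic point of $T$, it would be supported over a finite union of curves. Step 2 would then give $\alpha=0$. Hence $\alpha\times D$ is nonzero on $Y\times\cC_{k(T)}$. Embed $k(T)$ in $\C$ over $k$, and let $E$ and $\delta$ be obtained from $\cC_{k(T)}$ and $D$ by extension of scalars. Then $E$ is smooth of genus one, $\deg\delta=0$ and $\alpha\times\delta\neq0$.
\end{proof}

\subsection{Relations between the conjectures}

\begin{proposition}\label{violate}
Let $Y$ be any nonsingular projective variety with a Chow--K\"unneth decomposition. Suppose $CH^p(h^{2p+s}(Y))\neq0$ for some $s>0$. Then there are elliptic curves $E_1,\dots,E_s$ such that $Z=Y\times E_1\times\dots\times E_s$, with the product decomposition, violates both {\rm(C)} and {\rm(D)} in codimension $p+s$.
\end{proposition}
\begin{proof}
Take $0\neq\alpha\in CH^p(h^{2p+s}(Y))$. Applying Proposition \ref{product} $s$ times, we find curves $E_i$ and a class
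$$\delta=\delta_1\times\dots\times\delta_s\in CH^s(M),\qquad M=h^1(E_1)\otimes\dots\otimes h^1(E_s),$$
with $\alpha\times\delta\neq0$. Put $j=p+s$, and let $(\Pi_i)$ be the product decomposition of $Z$. The class $\alpha\times\delta$ is homologically trivial and lies in $CH^j(h^{2j}(Z))$. So (D) fails.

Let $\eta$ be an ample class on $Y$, and put $\beta=\pi_{2p}(\eta^p)$. Intersection with a suitable multiple of $\eta^{\dim Y-p}$ is a morphism $\ell:h^{2p}(Y)\to\Le^p$ with $\ell\circ\beta=1$. Consider
$$N=(\alpha\circ\ell)\otimes\mathrm{id}_M:\ h^{2p}(Y)\otimes M\to h^{2p+s}(Y)\otimes M,$$
extended by zero to an endomorphism of $h(Z)$. Then $N=\Pi_{2j}N\Pi_{2j-s}$. Hence $N^2=0$ and $N$ is homologically trivial. The projectors $\Pi'_i=(1+N)\Pi_i(1-N)$ form another Chow--K\"unneth decomposition, with $\Pi'_{2j}=\Pi_{2j}-N$. Now
$$\Pi_{2j}(\beta\times\delta)=0,\qquad\Pi'_{2j}(\beta\times\delta)=-\alpha\times\delta\neq0.$$
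So the two decompositions define different groups $\Fil^1CH^j(Z)$.
\end{proof}

Taking for $Y$ an abelian variety, we obtain the following.

\begin{corollary}\label{injvan}
If all abelian varieties satisfy {\rm(Inj)}, or if they all satisfy {\rm(C)}, then they all satisfy {\rm(Van)}. \qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{equiv}]
Let $T_X$ be nef. By \eqref{LH} and ($*$), for any decomposition, $h^i(X)$ is a summand of a sum of motives $h^k(A)(-r)$ with $k+2r=i$ and $r\geq0$. The proof of Lemma \ref{level} then shows three things: (Van) for $A$ implies (B) for $X$; (Inj) for $A$ implies (D) for $X$; and (Van) for $A$ and $A\times A$ implies (C) for $X$.

Conversely, abelian varieties belong to the class. So (B) for the class implies (Van), and (D) for the class implies (Inj). Corollary \ref{injvan} supplies the remaining implications.
\end{proof}

\begin{remark}\rm
The same argument shows that extending (B) in Theorem \ref{tangent} to $g=5$ is equivalent to (Van) for abelian fivefolds. Extending (D) to $g=4$ is equivalent to (Inj) for abelian fourfolds. As far as we know, both are open.
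\end{remark}

\section{Multiplicative decompositions}

In this section $T_X$ is nef. Then $G=\Aut^0(F)$ is semisimple of adjoint type, and $F=G/P$.

\subsection{Characteristic classes}
Let $S$ be the symmetric algebra on the rational characters of a maximal torus of $P$, and let $W_P\subset W$ be the Weyl groups. The equivariant Chow rings of a point and of $F$ are $S^W$ and $S^{W_P}$ \cite{EG}. The second is free over the first, and $S^{W_P}/(S^W_{>0})=CH^*(F)$. The bundle $\cP$ defines compatible ring homomorphisms
$$c:S^W\to CH^*(A),\qquad c':S^{W_P}\to CH^*(X').$$
The characteristic classes of $\cP$ are the values of $c$. By \S\ref{neftangent},
$$CH^*(X')=CH^*(A)\otimes_{S^W}S^{W_P}.$$
Let $\tau:CH^*(X')\to CH^*(A)$ be the trace of this finite free algebra, divided by its rank. Let $\av:S\to S^W$ be the average over $W$. Traces commute with base change, so
\begin{equation}\label{trace}
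\tau(c'(x))=c(\av x)\qquad\text{for }x\in S^{W_P}.
\end{equation}

\begin{lemma}\label{top}
We have $c(S^W_k)\subset CH^k_{(k)}(A)$.
\end{lemma}
\begin{proof}
The bundles $f_*\cO(-lK_{X'})$ are numerically flat \cite[\S3.D]{DPS}. They are associated with the $G$-modules $H^0(F,-lK_F)$, which are faithful for large $l$. Numerical flatness is preserved by sums, duals, tensor products and direct summands. So every vector bundle associated with $\cP$ is numerically flat.

By \cite[Theorem 1.18]{DPS}, such a bundle is a successive extension of unitary flat bundles. As $\pi_1(A)$ is abelian, it is a successive extension of elements of $\Pic^0(A)$. Hence its class $\mathrm{ch}_k$ lies in $CH^k_{(k)}(A)$. Finally, $S^W_k$ is spanned by the classes $\mathrm{ch}_k$ of $G$-modules.
\end{proof}

\begin{lemma}\label{euler}
The algebra $S^W$ is generated by the elements $\av(xy)$, where $x,y\in S^{W_P}$ are homogeneous and $\deg x=1$.
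\end{lemma}
\begin{proof}
It is generated by the homogeneous invariants $\psi$ of positive degree of the simple factors of $G$. Fix such a factor, of rank $\rho$. It acts nontrivially on $F$, so it has a nonzero $W_P$-invariant weight $x$. Using an invariant scalar product, let $y=\partial_x\psi\in S^{W_P}$ be the derivative in the direction $x$. The reflection representation of the factor is absolutely irreducible. Hence the average of $x\otimes x$ is $(x,x)/\rho$ times the identity tensor. Euler's formula gives
$$\av(xy)=\frac{(x,x)\deg\psi}{\rho}\,\psi.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{mult}}
Suppose first that $c(S^W_{>0})=0$. Then the image $\Omega$ of $c'$ is a graded subring of $CH^*(X')$ which restricts isomorphically onto $CH^*(F)$. An element $\gamma\in\Gamma$ is induced by the map $(\varphi,z)\mapsto(\gamma\varphi r_\gamma^{-1},r_\gamma z)$ of $\cP\times F$. So $\gamma^*c'=c'r_\gamma^*$, and $\Omega$ is stable under $\Gamma$. Using a basis of $\Omega$ in \eqref{LH}, we get
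$$h(X')=\bigoplus_{a,b}h^a(A)(-b)\otimes\Omega^b.$$
The grading by $a+2b$ is a multiplicative Chow--K\"unneth decomposition. It is stable under $\Gamma$, so it induces one on the subalgebra $h(X)=h(X')^\Gamma$.

Conversely, let $h(X')=\bigoplus_iM^i$ be any multiplicative Chow--K\"unneth decomposition. We say that the classes in $CH^j(M^{2j-s})$, and those in $CH^j_{(s)}(A)$, have \emph{grade} $s$.

\emph{Step 1: after composing $f$ with a translation, $f^*$ preserves grades.} By ($*$), the unit $u:\one\to h(X')$ identifies $\one$ with $M^0$. Moreover $M^i$ is a summand of a sum of motives $h^a(A)(-b)$ with $a+2b=i$ and $b\geq0$. By \eqref{hom} and (E2), $\Hom(h^1(A),M^i)=0$ for $i\geq2$.

Let $\iota:h^1(A)\to h(A)$ be the inclusion. Then $f^*\iota$ has a component in $M^1$ and a component $u\epsilon$ in $M^0$, where $\epsilon\in\Hom(h^1(A),\one)$. Pullback by the addition map sends $\iota$ to $\iota\otimes1+1\otimes\iota$. Hence $a\mapsto a^*\iota$ is additive on $A(\C)$, and the translation $t_a$ satisfies
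$$f^*t_a^*\iota=f^*\iota+u\,a^*\iota .$$
The elements $a^*\iota$ span $\Hom(h^1(A),\one)$, and $A(\C)$ is divisible. So we can choose $a$ with $a^*\iota=-\epsilon$.

Replace $f$ by $t_a\circ f$. This affects neither Lemma \ref{top} nor the vanishing of $c$. Now $f^*$ maps $h^1(A)$ into $M^1$. By multiplicativity it maps $h^k(A)$ into $M^k$ for every $k$.

\emph{Step 2: the trace preserves grades.} Classes of nonzero grade are homologically trivial, so they restrict to zero in $CH^*(F)$. The grade zero components of the $\omega_\alpha$ therefore form a basis of $CH^*(X')$ over $CH^*(A)$. In this basis, multiplication by a class of grade $s$ has matrix entries of grade $s$. So $\tau$ preserves grades. The same basis, together with (E1) and (E2), shows that $CH^j(X')$ has only grades $\leq j$. It also shows that $CH^1(X')$ is the sum of its grade zero part and $f^*CH^1_{(1)}(A)$.

\emph{Step 3.} Let $x,y\in S^{W_P}$ have degrees $1$ and $k-1$. As $G$ is semisimple, $\av x=0$. So $\tau(c'(x))=0$ by \eqref{trace}. Since $\tau f^*$ is the identity, it follows from Step 2 that $c'(x)$ has grade zero. Therefore
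$$c(\av(xy))=\tau\big(c'(x)c'(y)\big)$$
has only grades $\leq k-1$. By Lemma \ref{top} it has grade $k$, so it is zero. Lemma \ref{euler} now gives $c(S^W_{>0})=0$.

\emph{An example.} Let $\delta_1$ be a non-torsion divisor class of degree zero on an elliptic curve $E_1$. Proposition \ref{product} gives $(E_2,\delta_2)$ with $\delta_1\times\delta_2\neq0$. On $A=E_1\times E_2$, put $L=\cO(\delta_1)\boxtimes\cO(\delta_2)$ and $X=\PP(\cO\oplus L)$. Since $\cO\oplus L$ is unitary flat, $T_X$ is nef \cite{CP}. Here we can take $X'=X$. The adjoint bundle of $\cP$ is $L\oplus\cO\oplus L^{-1}$, and its class $\mathrm{ch}_2$ is
$$c_1(L)^2=2\,\delta_1\times\delta_2\neq0.$$
So the threefold $X$ has no multiplicative Chow--K\"unneth decomposition, although it satisfies (A)--(D) by Theorem \ref{tangent}. \qed

\end{document}
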